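\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathrm M}
\newcommand{\A}{\mathrm A}
\newcommand{\ep}{\varepsilon}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Rectifiability and Sobolev regularity]{Curvature, rectifiability and Sobolev regularity of Calder\'on--Zygmund operators on domains}
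\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the bounded uniform domains $\Omega\subset\R^d$ on which the compressions of even Calder\'on--Zygmund operators are bounded on $W^{s,p}(\Omega)$. The result covers all $d\ge2$, $s>0$ and $1<p<\infty$, with an arbitrary Muckenhoupt weight when $s$ is an integer. The condition is a Hardy inequality in which the distance to the boundary is replaced by a multiscale radius of curvature. It is already forced by the second order Riesz transforms, by the Beurling transform alone in the plane, and by the rotations of any one nontrivial even operator. The boundary is allowed to be fractal. When $sp>1$, rectifiability is a consequence of the Sobolev bound.
\end{abstract}
\maketitle

\section{Introduction}

The theory of singular integrals on rough sets has two halves. A testing theorem reduces boundedness to the action of the operator on a few functions. Quantitative rectifiability \cite{J90,DS,MMV,NTV} then translates the testing conditions into flatness of the set. Consider now the \emph{compression}
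\[
T_\Omega f=\one_\Omega T(f\one_\Omega)
\]
acting on the Sobolev spaces of a domain $\Omega$. Here the first half is due to Prats and Tolsa \cite{PT} and, on uniform domains and with weights, to Di Plinio, Green and Wick \cite{DGW}. The second half asks on which domains $T_\Omega$ is bounded. The published answer, due to Tolsa \cite{To}, concerns planar domains that are known beforehand to be Lipschitz with small constant, in the range $s\le 1$, $sp>2$.

This article answers the question for even kernels on every bounded uniform domain, in all dimensions and for all exponents. We first state the results, and then describe past work and the proof.

\subsection{Summary of the main results and comparison with past literature}
Let $\delta(x)=\dist(x,\partial\Omega)$. A domain is \emph{uniform}, with constant $L\geq1$, if any $x,y\in\Omega$ are joined by a curve in $\Omega$ of length at most $L|x-y|$ whose points $z$ satisfy $\min\{|z-x|,|z-y|\}\le L\delta(z)$. Throughout,
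\[
d\ge2,\qquad s>0,\qquad k=\lceil s\rceil,\qquad 1<p<\infty,\qquad w\in\A_p(\R^d),
\]
and $w=1$ when $s$ is not an integer.

An \emph{even operator} is a Fourier multiplier $T$ whose symbol $m\in C^\infty(\R^d\setminus\{0\})$ is even and homogeneous of degree zero. For $O\in\mathrm O(d)$, let $T^O$ have symbol $m\circ O$. The \emph{Riesz transforms of order $2n$} have symbols $P(\xi)/|\xi|^{2n}$, with $P$ in the space $\mathcal H_{2n}$ of homogeneous harmonic polynomials of degree $2n$. We write $\mathbf T^{(n)}$ for the vector of these transforms given by a basis of $\mathcal H_{2n}$, and $\mathbf R=\nabla^2\Delta^{-1}$.

\begin{definition}[Curvature]\label{d:K}
For $\lambda\geq0$, a \emph{$\lambda$-model at $x\in\R^d$} is a set $G=\{q>0\}$, where $q$ is a real polynomial of degree at most $k$ with
\[
|\nabla q(x)|=1,\qquad |\nabla^jq(x)|\le\lambda^{j-1},\quad 2\le j\le k.
\]
Let $\kappa(x,r)$ be the least $\lambda$ for which some $\lambda$-model $G$ at $x$ satisfies
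\[
|(\Omega\triangle G)\cap B(x,r)|\le(\lambda r)^s|B(x,r)|.
\]
The \emph{curvature of order $s$} of $\Omega$ is $\K(x)=\sup_{r>0}\kappa(x,r)$.
\end{definition}

When $s\le1$ the models are half-spaces, and $(r\kappa(x,r))^s$ is an $L^1$ version of the $\beta$-number of Jones. One always has $\K\le1/\delta$. On a smooth domain $\K$ is bounded, on a polygon it is comparable to the reciprocal distance to the vertices, and on a snowflake it is comparable to $1/\delta$.

\begin{theorem}\label{t:main}
Let $\Omega\subset\R^d$ be a bounded uniform domain. The following are equivalent.
\begin{enumerate}
\item[(i)] $T_\Omega$ is bounded on $W^{s,p}(\Omega,w)$ for every even operator $T$.
\item[(ii)] For some $n\ge1$, the components of $\mathbf T^{(n)}_\Omega$ are bounded on $W^{s,p}(\Omega,w)$.
\item[(iii)] For some even operator $T$ with nonconstant symbol, the operators $T^O_\Omega$, $O\in\mathrm O(d)$, are uniformly bounded on $W^{s,p}(\Omega,w)$.
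\item[(iv)] There is $\mathsf H<\infty$ such that
\begin{equation}\label{e:hardy}
\norm{\K^sf}_{L^p(\Omega,w)}\le\mathsf H\norm f_{W^{s,p}(\Omega,w)},\qquad f\in W^{s,p}(\Omega,w).
\end{equation}
\end{enumerate}
If $\mathsf H$ is the best constant and $T$ is as in \textup{(iii)}, then $1+\sup_O\norm{T^O_\Omega}\sim1+\mathsf H$.
\end{theorem}

Condition (ii) with $n=1$ is the boundedness of $\mathbf R_\Omega$, or equivalently of the compressed Leray projection. In the plane, $\mathbf T^{(1)}$ consists of the Beurling transform $B$ and of $f\mapsto\overline{B\bar f}$. Thus \emph{$B_\Omega$ is bounded on $W^{s,p}(\Omega,w)$ if and only if \eqref{e:hardy} holds, and then so is the compression of every even operator}.

\subsubsection*{Rectifiability}
Nothing is assumed in Theorem \ref{t:main} about the size of $\partial\Omega$ or the thickness of the complement. The next corollary is a Sobolev space counterpart of the theorems of \cite{MMV,NTV}, in which the finiteness of the surface measure is part of the conclusion.

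\begin{cor}\label{c:rect}
Let $w=1$ and $sp>1$, and suppose that the conditions of Theorem \ref{t:main} hold. Then $\Omega$ has finite perimeter, and its perimeter in any ball of radius $R$ is at most $CR^{d-1}$. If $\Omega$ also has exterior corkscrew balls, then $\partial\Omega$ is Ahlfors regular and uniformly rectifiable.
\end{cor}

No such statement holds for $sp<1$; see Remark \ref{r:ex}.

\subsubsection*{Testing theorems for compressions}
The theorems of \cite{CMO,PT,PS,DGW} bound $T_\Omega$ through its action on polynomials. For $sp>d$ the testing conditions are integrability conditions. For integer $s$ and $sp\le d$ they are tree Carleson measure conditions. Theorem \ref{t:main} replaces this family of operator-dependent conditions with one inequality that involves only the domain. Inequalities like \eqref{e:hardy} have well-known capacitary descriptions \cite{MS}. When $w=1$ and $sp>d$, the Sobolev embedding shows that \eqref{e:hardy} simply says $\K\in L^{sp}(\Omega)$. The proof also computes the first testing condition.

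\begin{cor}\label{c:one}
On a bounded uniform domain, $\norm{\mathbf R_\Omega\one}_{W^{s,p}(\Omega,w)}\sim\norm{1+\K^s}_{L^p(\Omega,w)}$.
\end{cor}

\subsubsection*{Geometric conditions}
Mateu, Orobitg and Verdera \cite{MOV} proved H\"older bounds for even operators on $C^{1,\alpha}$ domains and applied them to the Beltrami equation. On planar Lipschitz domains, Cruz and Tolsa \cite{CT} and Prats \cite{Pr17} found sufficient Besov conditions on the normal vector, using $\beta$-numbers in the form of Dorronsoro \cite{Do}. These give operator bounds in the supercritical range. Weighted sufficient conditions appear in \cite{DGW,PZ}, and are applied to quasiregular maps in \cite{DGW2}. The converse of the Cruz--Tolsa estimate is the theorem of \cite{To} mentioned above. Its proof is a Fourier transform computation on a graph of small slope. On a uniform domain there is no graph to start from.

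\subsubsection*{Method of proof}
For sufficiency, we resolve $f\one_\Omega$ into a telescoping sum of polynomials restricted to models, one for each scale. This follows the ideas of \cite{CT,Pr17}. For necessity, we prove a decay estimate for $\kappa$ by a compactness argument in the manner of De Giorgi. A blow-up of $\Omega$ on which $\mathbf R\one_\Omega$ is constant is the coincidence set of a global solution of the no-sign obstacle problem. By a theorem of Caffarelli, Karp and Shahgholian \cite{CKS}, it is a half-space or the whole space. We then linearize around this limit.

In the subcritical range $\partial\Omega$ need not be flat at small scales, so the linearization converges only weakly. We compensate with an error term that involves the curvature at a much smaller scale. This error, and the one coming from larger scales, are absorbed using only the porosity of $\partial\Omega$. The whole argument is run on $F\one_\Omega$ with $F$ an $\A_1$ weight. This avoids separating the testing conditions of different orders.

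\subsection*{Notational conventions}
We write $B_r=B(0,r)$, $y=(y',y_d)$, and $\avg f_{x,r}$ for the average of $|f|$ over $B(x,r)$. The Hardy--Littlewood maximal operator is $\M$, and $\Gamma$ is the fundamental solution of $\Delta$. A number is \emph{dyadic} if it is an integer power of $2$. Sums over scales run over dyadic numbers.

\subsubsection*{A note on constants}
We normalize $\diam\Omega=1$. Implied constants depend on $d,s,p,L,[w]_{\A_p}$, on the operators involved, and on $[F]_{\A_1}$ when an $\A_1$ weight $F$ is present.

\section{The basic toolbox}

\subsection{Sobolev spaces}
Set $D^sf=|\nabla^kf|$ if $s=k$, and otherwise
\[
D^sf(x)=\left(\int_{\R^d}\frac{|\nabla^{k-1}f(x)-\nabla^{k-1}f(y)|^p}{|x-y|^{d+(s-k+1)p}}\,\mathrm dy\right)^{1/p}.
\]
The norm of $W^{s,p}(\R^d,w)$ is $\sum_{j<k}\|\nabla^jf\|_{L^p(w)}+\|D^sf\|_{L^p(w)}$. The space $W^{s,p}(\Omega,w)$ consists of the restrictions to $\Omega$, with the quotient norm. It agrees with the usual intrinsic space. More precisely, define $D^s_\Omega u$ like $D^su$, with the integral restricted to $B(x,\delta(x)/200)$. Then
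\begin{equation}\label{e:intr}
\norm u_{W^{s,p}(\Omega,w)}\sim\norm u_{L^p(\Omega,w)}+\norm{D^s_\Omega u}_{L^p(\Omega,w)},
\end{equation}
each side being finite when the other is. This combines the extension theorems of \cite{J81,Ch92} for integer $s$, and of \cite{PS,Pr19} for fractional $s$, with the Poincar\'e inequalities of \cite{Ch93,HV}, which control the intermediate derivatives.

Let $\pi_{x,r}f$ be the orthogonal projection of $f$, in $L^2(B(x,r))$, onto the polynomials of degree less than $k$. The Poincar\'e inequality gives
\begin{equation}\label{e:poly}
\begin{gathered}
\sup_{B(x,r)}|\pi_{x,r}f|\lesssim\avg f_{x,r},\\
\avg{f-\pi_{x,r}f}_{x,r}+\sup_{B(x,r)}|\pi_{x,r}f-\pi_{x,r/2}f|\lesssim r^s\avg{D^sf}_{x,r}.
\end{gathered}
\end{equation}
If $F\in\A_1$, then
\begin{equation}\label{e:A1}
\avg F_{x,r}\lesssim F(x)\ \text{ a.e.},\qquad \avg F_{x,r}\lesssim\avg F_{y,t}\ \text{ when }B(y,t)\subset B(x,2r).
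\end{equation}

\begin{lemma}\label{l:maj}
For each nonzero $f\in W^{s,p}(\R^d,w)$ there is $F\ge|f|$ with $[F]_{\A_1}\lesssim1$ and $\norm F_{W^{s,p}(\R^d,w)}\lesssim\norm f_{W^{s,p}(\R^d,w)}$.
\end{lemma}

\begin{proof}
The Rubio de Francia algorithm $\mathcal Rg=\sum_{j\geq0}(2\|\M\|_{L^p(w)})^{-j}\M^j|g|$ gives an $\A_1$ majorant of $g$ with comparable $L^p(w)$ norm. Sums, and convolutions with nonnegative functions, preserve a bound on the $\A_1$ characteristic.

If $s=k$, then $W^{k,p}(\R^d,w)=\{\mathcal G_k*g:g\in L^p(w)\}$ with equivalent norms, where $\mathcal G_k\ge0$ is the Bessel kernel \cite{Mi}. For $f=\mathcal G_k*g$ take $F=\mathcal G_k*\mathcal Rg$.

Otherwise the space is $B^s_{p,p}$. Let $f=\sum_{j\ge0}f_j$ be a Littlewood--Paley decomposition and put $\phi_j(x)=2^{jd}(1+|2^jx|^2)^{-d}$. Then $|f_j|\le F_j\coloneqq C\phi_j*\mathcal Rf_j$, and $\|F_j\|_p+2^{-jk}\|\nabla^kF_j\|_p\lesssim\|f_j\|_p$. As $0<s<k$, the function $F=\sum_jF_j$ has the required $B^s_{p,p}$ norm.
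\end{proof}

\subsection{Packing estimates}
There is $c=c(L)>0$ such that, for $x\in\overline\Omega$ and $0<r\le1$, the set $\Omega\cap B(x,r)$ contains a \emph{corkscrew ball} of radius $2cr$. Put
\[
\Sigma_t=\{y\in\R^d:\delta(y)<t\},\qquad \Omega_\tau=\{y\in\Omega:c\tau<\delta(y)<\tau\}.
\]
The sets $\Omega_\tau$, with $\tau$ dyadic, have bounded overlap. Since $\partial\Omega$ is porous and $w\in\A_\infty$, there is $\eta>0$ such that
\begin{equation}\label{e:por}
\frac{|\Sigma_t\cap B|}{|B|}+\frac{w(\Sigma_t\cap B)}{w(B)}\lesssim\left(\frac tr\right)^{\eta p}
\end{equation}
for all balls $B$ of radius $r\le16$; compare the packing estimates of \cite[\S2]{DGW}.

\begin{lemma}\label{l:pack}
Let $0<\tau\le1$ and $0<t\le8\tau$. If $0\le\Phi(x)\le\Psi(y)$ whenever $|x-y|\le10\tau$, then
\[
\norm\Phi_{L^p(\Sigma_t,w)}\lesssim(t/\tau)^\eta\norm\Psi_{L^p(\Omega_\tau,w)}.
\]
\end{lemma}

\begin{proof}
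Let $\xi$ run over a maximal $\tau$-separated subset of $\partial\Omega$. The balls $B(\xi,9\tau)$ cover $\Sigma_t$ and have bounded overlap. Each $B(\xi,\tau)$ contains a ball $D_\xi\subset\Omega_\tau$ of radius $c\tau$, and $\sup_{B(\xi,9\tau)}\Phi\le\inf_{D_\xi}\Psi$. By \eqref{e:por} and doubling, $w(\Sigma_t\cap B(\xi,9\tau))\lesssim(t/\tau)^{\eta p}w(D_\xi)$. Now sum over $\xi$.
\end{proof}

\subsection{Models}
By compactness of the coefficients, the least $\lambda$ in Definition \ref{d:K} exists and $\kappa$ is lower semicontinuous in $x$. (If $|q(x)|\to\infty$ along a minimizing sequence, use a half-space that contains or misses the ball.) A model attaining it is called \emph{optimal for $(x,r)$}. Clearly $\kappa(x,r)\le1/r$, and $\kappa(x,r)=0$ unless $x\in\Sigma_r$.

If $\lambda r$ is small, a $\lambda$-model at $x$ is a $C\lambda$-model at every point of $B(x,r)$, as one sees on dividing $q$ by the length of its gradient there. It also differs from a half-space by at most $C\lambda r|B(x,r)|$ in that ball. The first remark and the bound $\kappa(y,t)\le1/t$ show that
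\begin{equation}\label{e:mono}
\kappa(y,t)\lesssim\kappa(x,r)\qquad\text{if }B(y,t)\subset B(x,r),\quad r\le32t.
\end{equation}

Models are compared in a weak norm. For a measure $\mu$, let $\norm\mu_{B(x,r)}$ be the supremum of $|\int\varphi\,\mathrm d\mu|$ over all $r^{-1}$-Lipschitz functions $\varphi$ vanishing outside $B(x,r)$. It is at most $|\mu|(B(x,r))$.

\begin{lemma}\label{l:comp}
There is $\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$, and let $G_0,G_1$ be $\lambda$-models at $0$ with $\norm{\one_{G_0}-\one_{G_1}}_{B_1}\le\lambda^s$. Then one of two alternatives holds.
\begin{enumerate}
\item[(a)] Both sets contain $B_{1/3}$, or both miss it.
\item[(b)] After a rotation, $G_i\cap B_1=\{y_d>h_i(y')\}\cap B_1$ for $i=0,1$, where
\[
\norm{h_i}_{C^N}\le C_N,\qquad\norm{h_0-h_1}_{C^N}\le C_N\lambda^s
\]
on $\{|y'|\le2\}$, for every $N$.
\end{enumerate}
\end{lemma}

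\begin{proof}
Let $G_i=\{q_i>0\}$ and let $a_i$ be the affine part of $q_i$, so that $\|q_i-a_i\|_{C^1(B_{10})}\lesssim\lambda$. If neither $q_i$ vanishes in $B_{1/3}$ and $\lambda_0$ is small, (a) holds.

Suppose that $q_0$ vanishes somewhere in $B_{1/3}$, and rotate so that $\nabla a_0=e_d$. A half-space whose boundary meets $\overline{B_{1/3}}$ is determined by its intersection with $B_1$. By compactness, $a_1$ is therefore as close to $a_0$ as we please when $\lambda_0$ is small. The implicit function theorem gives $h_0,h_1$ with $|h_i|\le1/2$. Since $|\nabla^jq_i|\lesssim\lambda^{j-1}$, implicit differentiation gives $|\nabla^jh_i|\le C_j\lambda^{j-1}$ for $j\ge1$.

For $j>k$ this is $O(\lambda^s)$. Hence $h_0-h_1$ differs by $O(\lambda^s)$ in $C^N$ from a polynomial $P$ of degree at most $k$. Test $\one_{G_0}-\one_{G_1}$ against $\varphi(y')\zeta(y_d)$, where $\varphi$ is supported in $\{|y'|\le1/4\}$, and $\zeta$ equals $1$ on $[-1/2,1/2]$ and is supported in $[-3/4,3/4]$. We get $|\int P\varphi|\lesssim\lambda^s\|\varphi\|_{C^1}$. All norms on polynomials of degree at most $k$ are equivalent, so $P=O(\lambda^s)$.
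\end{proof}

Consequently, any two $\lambda$-models at $y$ satisfy
\begin{equation}\label{e:weakstrong}
|(G_0\triangle G_1)\cap B(y,t/3)|\lesssim\norm{\one_{G_0}-\one_{G_1}}_{B(y,t)}+(\lambda t)^st^d.
\end{equation}
To see this, rescale to $t=1$ and increase $\lambda$ until $\lambda^s$ equals the right side. Then either Lemma \ref{l:comp} applies, or $\lambda>\lambda_0$ and the estimate is trivial.

\subsection{Even operators on smooth sets}
The next lemma is a form, with a parameter, of the transmission property \cite{BdM}. The proof uses tangential vector fields, as in the theory of vortex patches \cite{Che}.

\begin{lemma}\label{l:trans}
Let $T$ be even, let $\phi\in C^\infty_0(B_{1/3})$, and let $h_0,h_1$ be smooth on $\{|y'|\le2\}$. Put $U_i=T(\phi\one_{\{y_d>h_i\}})$. There is $N=N(d,k)$ such that, for $z\in B_{1/3}$ with $z_d>h_0(z')$ and $z^*=z+(h_1-h_0)(z')e_d$,
\[
|\nabla^kU_0(z)|\le C\norm\phi_{C^N},\qquad
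|\nabla^kU_0(z)-\nabla^kU_1(z^*)|\le C\norm\phi_{C^N}\norm{h_0-h_1}_{C^N}.
\]
Here $C$ depends only on bounds for $\|h_i\|_{C^N}$ and for finitely many derivatives of $m$.
\end{lemma}

\begin{proof}
Cut off $h_i$ outside $\{|y'|\le1\}$. Let $e=\|h_1-h_0\|_{C^N}$ and $h(y',t)=h_0+t(h_1-h_0)/e$, with $h=h_0$ if $e=0$. Here $t$ ranges over a fixed interval containing $[0,e]$. Put $\mathcal O=\{(y,t):y_d>h(y',t)\}$.

An \emph{amplitude} is a smooth function $a(y,t,\xi)$ which vanishes for $|y|>1/3$ and is even and homogeneous of degree zero in $\xi\ne0$. Let $U[a](\cdot,t)$ be the function whose Fourier transform is
\[
\int_{y_d>h(y',t)}a(y,t,\xi)e^{-iy\cdot\xi}\,\mathrm dy.
\]
Expanding $a$ in a Fourier series in $y$ and using Plancherel's theorem, we bound $\|U[a](\cdot,t)\|_2$ by $d+1$ derivatives of $a$ in $y$.

We claim that every first derivative of $U[a]$ agrees in $\mathcal O$ with $U[a']$, for an amplitude $a'$ controlled by finitely many derivatives of $a$ and $h$. Let $\nu=(-\nabla_{y'}h,1)$ and $a_0(y,t)=a(y,t,\nu)$. Since $a$ is even, $a-a_0$ vanishes on the whole line $\R\nu\setminus\{0\}$. This line is the common zero set of the forms $\xi_b+\xi_d\partial_bh$, $b<d$. By Taylor's formula near the line and an even conical partition of unity, there are amplitudes $a_{jb}$ with
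\[
\xi_j(a-a_0)=\sum_{b<d}a_{jb}\,(\xi_b+\xi_d\partial_bh),\qquad 1\le j\le d.
\]
The fields $V_b=\partial_b+(\partial_bh)\partial_d$ are divergence free and tangent to the graph of $h$. Integration by parts therefore gives $\partial_jU[a-a_0]=U[\sum_bV_ba_{jb}]$. Also $U[a_0]=a_0\one_{\mathcal O}$. This proves the claim for space derivatives. For the remaining derivative, use
\[
\partial_tU[a]=U[\partial_ta+(\partial_th)\partial_da]-\partial_dU[(\partial_th)a].
\]

Iterating the claim bounds any given number of derivatives of $U[\phi m]$ in $L^2(\mathcal O)$. By the Sobolev embedding, $\|U[\phi m]\|_{C^{k+1}(\mathcal O)}\le C\|\phi\|_{C^N}$ for suitable $N$. Finally, the segment from $(z,0)$ to $(z^*,e)$ lies in $\mathcal O$ and has length at most $Ce$.
\end{proof}

\section{Resolution into models and the upper estimate}

In this section $T$ is even, $f\in W^{s,p}(\R^d,w)$, and $F\in\A_1\cap L^p(w)$ satisfies $|f|\le F$.

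\begin{proposition}\label{p:upper}
$\norm{T_\Omega f}_{W^{s,p}(\Omega,w)}\lesssim\norm{\K^sF}_{L^p(\Omega,w)}+\norm F_{L^p(w)}+\norm f_{W^{s,p}(\R^d,w)}$.
\end{proposition}

The contributions of the different scales are measured by
\[
\begin{gathered}
\Phi_\tau(x)=\kappa(x,\tau)^s\avg F_{x,\tau},\qquad
\mathsf s(x,\tau)=\Phi_\tau(x)+\avg{F+D^sf}_{x,\tau},\\
\mathsf S(x,r)=\sum_{r\le\tau\le1}\mathsf s(x,\tau).
\end{gathered}
\]
By \eqref{e:mono},
\begin{equation}\label{e:spread}
\mathsf s(x,\tau)\lesssim\Phi_{16\tau}(y)+\M(F+D^sf)(y)\qquad\text{if }|x-y|\le11\tau.
\end{equation}
Fix $\psi\in C_0^\infty(B_{1/3})$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/4}$. Put $\psi_{x,r}=\psi((\cdot-x)/r)$.

\begin{lemma}\label{l:tele}
There is $\lambda_1>0$ with the following property. Let $r\le1$ be dyadic, let $r\kappa(x,r)\le\lambda_1$, and let $G$ be optimal for $(x,r)$. Then
\[
W=T\big(\psi_{x,r}(\pi_{x,r}f)\one_G+(1-\psi_{x,r})f\one_\Omega\big)
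\]
satisfies $|\nabla^kW|\lesssim r^{s-k}\mathsf S(x,r)$ on $G\cap B(x,r/16)$.
\end{lemma}

\begin{proof}
Let $r_j=2^jr$ and $\kappa_j=\kappa(x,r_j)$. Let $J$ be the largest index such that $r_j\le1$ and $r_j\kappa_j\le\lambda_1$ for all $j\le J$. Denote by $G_j,\psi_j,\pi_j,W_j$ the objects of the statement at scale $r_j$, and put
\[
e_j=(r_j\kappa_j)^s+(r_{j+1}\kappa_{j+1})^s.
\]
For $j<J$, Lemma \ref{l:comp} applies to $G_j,G_{j+1}$ in $B(x,r_j)$, after rescaling, with $\lambda=Ce_j^{1/s}$.

Given $z_0\in G\cap B(x,r/16)$, define $z_{j+1}\in G_{j+1}$ inductively. In case (a) take $z_{j+1}=z_j$. In case (b) take $z_{j+1}=z_j^*$, in the notation of Lemma \ref{l:trans}. Then $|z_{j+1}-z_j|\lesssim r_je_j$. If $\lambda_1$ is small, it follows that $z_j,z_{j+1}\in B(x,r_j/8)$ at every step.

Let $Z_j=T((1-\psi_j)f\one_\Omega)$. The kernel estimates and \eqref{e:A1} give
\begin{equation}\label{e:tail}
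r_j^k|\nabla^kZ_j|+r_j^{k+1}|\nabla^{k+1}Z_j|\lesssim\avg F_{x,r_j}\qquad\text{on }B(x,r_j/8).
\end{equation}
Now write
\[
\begin{aligned}
W_j&=T(\psi_j\pi_j\one_{G_j})+Z_j,\\
W_{j+1}&=T(\psi_j\pi_{j+1}\one_{G_{j+1}})+Z_j+T\big((\psi_{j+1}-\psi_j)(\pi_{j+1}\one_{G_{j+1}}-f\one_\Omega)\big).
\end{aligned}
\]
Compare the first terms by Lemma \ref{l:trans} and \eqref{e:poly}. In case (a) they are simply $T(\psi_j\pi_j)$ and $T(\psi_j\pi_{j+1})$. Compare the second terms by \eqref{e:tail}. In the last term, the argument of $T$ is supported at distance at least $r_j/8$ from $z_{j+1}$. Its $L^1$ norm is at most
\[
C\avg F_{x,r_{j+1}}|(G_{j+1}\triangle\Omega)\cap B(x,r_{j+1})|+\norm{f-\pi_{j+1}}_{L^1(B(x,r_{j+1}))}.
\]
Altogether,
\[
\begin{aligned}
|\nabla^kW_j(z_j)-\nabla^kW_{j+1}(z_{j+1})|&\lesssim r_j^{-k}\big(e_j\avg F_{x,r_j}+r_j^s\avg{D^sf}_{x,r_{j+1}}\big)\\
&\lesssim r_j^{s-k}\big(\mathsf s(x,r_j)+\mathsf s(x,r_{j+1})\big).
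\end{aligned}
\]

At the last scale, Lemma \ref{l:trans} and \eqref{e:tail} give $|\nabla^kW_J(z_J)|\lesssim r_J^{-k}\avg F_{x,r_J}$. If $r_J=1$, this is at most $\mathsf s(x,1)$. Otherwise $r_{J+1}\kappa_{J+1}>\lambda_1$, and it is $\lesssim r_J^{s-k}\mathsf s(x,r_{J+1})$. Since $s\le k$, summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Choose balls $D_i=B(x_i,r_i)$ of bounded overlap, with $r_i$ dyadic and $\delta(x_i)/4<r_i\le\delta(x_i)/2$, such that the balls $B(x_i,r_i/64)$ cover $\Omega$. Apply Lemma \ref{l:tele} at $(x_i,r_i)$, with $G$ a half-space containing $D_i$. This gives
\[
T(f\one_\Omega)=W_i+T\big(\psi_{x_i,r_i}(f-\pi_{x_i,r_i}f)\big),\qquad D^s_\Omega W_i\lesssim\mathsf S(x_i,r_i)\ \text{ on }B(x_i,r_i/64).
\]
The operator $T$ is bounded on $L^p(w)$ and commutes with translations. Together with the Poincar\'e inequality, this bounds the $L^p(w)$ norm of $D^s$ of the second term by $C\|D^sf\|_{L^p(D_i,w)}$. By \eqref{e:intr}, it remains to estimate $\sum_i\mathsf S(x_i,r_i)^pw(D_i)$.

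Put $\Psi=\K^sF+\M(F+D^sf)$, and note that $\Phi_{16\tau}\lesssim\K^sF$ almost everywhere. The balls $D_i$ with $r_i=r$ lie in $\Sigma_{5r}$. By \eqref{e:spread} and Lemma \ref{l:pack},
\[
\Big(\sum_{r_i=r}\mathsf S(x_i,r)^pw(D_i)\Big)^{1/p}\lesssim\sum_{r\le\tau\le1}(r/\tau)^\eta\norm\Psi_{L^p(\Omega_\tau,w)}.
\]
By Young's inequality, the $\ell^p$ norm in $r$ of the right side is $\lesssim\|\Psi\|_{L^p(\Omega,w)}$. The weighted maximal theorem finishes the proof.
\end{proof}

\section{Necessity of the curvature condition}

Fix $n\ge1$ and $F\in\A_1\cap W^{s,p}(\R^d,w)$. The quantities $\Phi_\tau$ and $\mathsf S$ are now those of the previous section with $f=F$.

\begin{proposition}\label{p:lower}
$\norm{\K^sF}_{L^p(\Omega,w)}\lesssim\|\mathbf T^{(n)}_\Omega F\|_{W^{s,p}(\Omega,w)}+\norm F_{W^{s,p}(\R^d,w)}$.
\end{proposition}

\subsection{Main line of proof of Proposition \ref{p:lower}}
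We may assume that the right side is finite. Let $u\in W^{s,p}(\R^d,w)$ be an extension of $\mathbf T^{(n)}_\Omega F$ with comparable norm, and put
\[
g=F+D^sF+D^su.
\]
The core of the argument is the following decay estimate, whose proof is postponed to \S\ref{ss:decay}.

\begin{lemma}\label{l:decay}
There are $\theta_0,C_0>0$ with the following property. For all dyadic $\rho\le\theta\le\theta_0$ there is $C_1=C_1(\theta,\rho)$ such that, for $x\in\R^d$ and dyadic $r\le1$, we have $\Phi_{\theta r}(x)\le C_0\mathsf E$, where
\[
\mathsf E=\mathsf S(x,r)+\theta^{-s-d}\rho^s\avg F_{x,r}\avg{\kappa(\cdot,\rho r)^s}_{x,r}+C_1\sup_{t\ge r}\avg g_{x,t}.
\]
\end{lemma}

Put $N(r)=\|\Phi_r\|_{L^p(w)}$ and $a(r)=\|\M g\|_{L^p(\Omega_r,w)}$. Then
\begin{equation}\label{e:apriori}
\norm a_{\ell^p}\lesssim\norm g_{L^p(w)},\qquad N(r)\lesssim r^{-s}\norm g_{L^p(w)}.
\end{equation}
Since $\Phi_{\theta r}$ vanishes outside $\Sigma_{\theta r}$, we take the $L^p(\Sigma_{\theta r},w)$ norm of $\mathsf E$. The first and third terms are estimated by \eqref{e:spread} and Lemma \ref{l:pack}.

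For the second term, choose $q>1$ with $w\in\A_{p/q}$. Use \eqref{e:A1}, H\"older's inequality, and the fact that $\Phi_{\rho r}$ vanishes outside $\Sigma_{\rho r}$. After decreasing $\eta$, estimate \eqref{e:por} gives
\[
\avg F_{x,r}\avg{\kappa(\cdot,\rho r)^s}_{x,r}\lesssim\avg{\Phi_{\rho r}}_{x,r}\lesssim\rho^\eta\big(\M(\Phi_{\rho r}^q)(x)\big)^{1/q}.
\]
We conclude that, for $r\le1$,
\begin{equation}\label{e:rec}
\begin{aligned}
N(\theta r)\le{}&C\theta^\eta\sum_{r\le\tau\le1}(r/\tau)^\eta\big[N(16\tau)+a(\tau)\big]\\
&+C\theta^{-s-d}\rho^{s+\eta}N(\rho r)+CC_1a(r),
\end{aligned}
\end{equation}
with $C$ independent of $\theta$ and $\rho$.

We do not yet know that $N\in\ell^p$. For $t>0$, therefore, put
\[
\omega(r)=\min\{1,r/t\}^{s+\eta/2},\qquad X=\Big(\sum_{r\le16}\omega(r)^pN(r)^p\Big)^{1/p}.
\]
By \eqref{e:apriori}, $X$ is finite. The function $\omega$ is increasing, and $\omega(r)\le\rho^{-s-\eta/2}\omega(\rho r)$. Multiply \eqref{e:rec} by $\omega(\theta r)$ and take $\ell^p$ norms, using \eqref{e:apriori} for the scales between $\theta$ and $16$. The result is
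\[
X\le C\theta^\eta X+C\theta^{-s-d}\rho^{\eta/2}X+C(\theta,\rho)\norm g_{L^p(w)}.
\]
Choose first $\theta$ and then $\rho$ so that the first two terms add up to at most $X/2$. Letting $t\to0$ gives $\|N\|_{\ell^p}\lesssim\|g\|_{L^p(w)}$.

Finally, \eqref{e:poly} implies that $F(x)\lesssim\avg F_{x,r}+r^s\M g(x)$ for almost every $x$ and all $r$. As $r\kappa(x,r)\le1$, we obtain from \eqref{e:mono}
\[
\K^sF\lesssim\M g+\sup_{r\le1\text{ dyadic}}\Phi_r\qquad\text{a.e.}
\]
Taking $L^p(w)$ norms proves the proposition.\qed

\subsection{Proof of Lemma \ref{l:decay}}\label{ss:decay}
We use the following rigidity theorem \cite[Theorem II]{CKS}.

\smallskip
\noindent\emph{Let $E\subset\R^d$ be open and nonempty. Let $v\in C^1(\R^d)$ satisfy $\Delta v=\one_E$, $v=|\nabla v|=0$ outside $E$, and $|v(y)|\le C(1+|y|^2)$. If the minimal width of $B_R\setminus E$ is at least $cR$ for some $c>0$ and arbitrarily large $R$, then $v=\frac12(y\cdot e-b)_+^2$ for a unit vector $e$ and some $b\in\R$.}
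\smallskip

Put $c_1=1/(64L)$ and $\theta_0=c_1/32$. In this proof, implied constants do not depend on $\theta$, $\rho$ or $C_0$. We fix $C_0\geq1$ at the end.

\smallskip\noindent\textit{Step 1: Normalization.}
Fix $\theta$ and $\rho$. Suppose that the lemma fails with $C_1=i$ for each $i\ge1$, for some data depending on $i$, with the same structural constants. Rescale so that $B(x,r)$ becomes $B_1$, and divide $F$ and $u$ by $\avg F_{x,r}$. Call the resulting objects $\Omega^i,\kappa_i,F_i,u_i$. Put $\pi_i=\pi_{0,1}F_i$ and $\ep_i=r^s\mathsf E/\avg F_{x,r}>0$. Then $\avg{F_i}_{0,1}=1$, and
\begin{gather}
\kappa_i(0,\theta)^s\avg{F_i}_{0,\theta}>C_0\ep_i,\label{e:fail}\\
\kappa_i(0,1)^s\le\ep_i,\qquad\rho^s\avg{\kappa_i(\cdot,\rho)^s}_{0,1}\le\theta^{s+d}\ep_i.\label{e:small}
\end{gather}
By \eqref{e:fail}, $\ep_i$ is bounded and $\partial\Omega^i$ meets $B_\theta$. The last term of $\mathsf E$ gives $ir^s\le\ep_i$, so $\diam\Omega^i\to\infty$. By \eqref{e:poly}, the same term gives
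\begin{equation}\label{e:flat}
\ep_i^{-1}(F_i-\pi_i)\to0,\qquad\ep_i^{-1}(u_i-\pi_{0,1}u_i)\to0\qquad\text{in }L^1_{\mathrm{loc}}(\R^d).
\end{equation}
We pass to subsequences without further mention. The functions $F_i$ converge in $L^1_{\mathrm{loc}}$ to the polynomial $\lim\pi_i$. By \eqref{e:A1}, this limit has bounded averages on the balls $B_R$, $R\geq1$, so it is constant. Hence $\pi_i\to1$ and $F_i\to1$.

The functions $\dist(\cdot,\R^d\setminus\Omega^i)$ converge locally uniformly. Let $\Omega^\infty$ be the set where the limit is positive, and let $E=\R^d\setminus\overline{\Omega^\infty}$. The curves in the definition of uniformity pass to the limit, and so do the corkscrew balls. Therefore:
\begin{itemize}
\item any $y,z\in\Omega^\infty$ are joined in $\Omega^\infty$ by a curve of length at most $L|y-z|$;
\item $\Omega^\infty$ has corkscrew balls of all radii, so $|\partial\Omega^\infty|=0$;
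\item for large $i$, a given compact subset of $\Omega^\infty$ lies in $\Omega^i$, and a given compact subset of $E$ misses $\Omega^i$;
\item $\overline{\Omega^\infty}$ meets $\overline{B_\theta}$.
\end{itemize}

Every monomial of degree $2n$ has the form $P+|\xi|^2A$, with $P\in\mathcal H_{2n}$ and $A$ homogeneous of degree $2n-2$. Hence each entry of $\nabla^{2n-2}\mathbf R\phi$ is a linear combination of entries of $\nabla^{2n-2}\mathbf T^{(n)}\phi$ and $\nabla^{2n-2}\phi$. Take $\phi=F_i\one_{\Omega^i}$ and $l=k+2n-2\ge k$. From \eqref{e:flat} we get
\begin{equation}\label{e:eq}
\ep_i^{-1}\nabla^l\mathbf R(F_i\one_{\Omega^i})\to0\qquad\text{as distributions in }\Omega^\infty.
\end{equation}

\smallskip\noindent\textit{Step 2: The blow-up is flat.}
Choose $v$ with $\Delta v=\one_E$ and $\nabla^2v=\mathbf R\one_E\in\mathrm{BMO}$. For $\varphi\in C_0^\infty(\Omega^\infty)$, the function $\mathbf R\nabla^l\varphi$ has integral zero and is $O((1+|y|)^{-d-l})$. By \eqref{e:A1} and \eqref{e:eq},
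\[
\int_E\mathbf R\nabla^l\varphi=-\lim_i\int_{\Omega^i}F_i\,\mathbf R\nabla^l\varphi=0.
\]
So $v$ agrees with a polynomial on the connected set $\Omega^\infty$. This set contains a ball of radius comparable to $R$ inside $B_R$ for every large $R$. The BMO bound therefore forces the polynomial to have degree at most two. It is harmonic, and after subtracting it we have $v=|\nabla v|=0$ outside $E$.

Now $\nabla^2v$ vanishes on a fixed proportion of every large ball $B_R$. By the John--Nirenberg inequality, the averages of $|\nabla^2v|^{2d}$ over these balls are bounded. By Morrey's inequality, $v$ has quadratic growth. The rigidity theorem shows that $\Omega^\infty$ agrees up to a null set with a set $\HH$, which is either an open half-space or $\R^d$. As $\Omega^\infty$ is open, $\Omega^\infty\subset\HH$ and $\overline{\Omega^\infty}=\overline\HH$. In particular $\kappa_i(0,\theta)\to0$, and \eqref{e:fail} gives $\ep_i\to0$.

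\smallskip\noindent\textit{Step 3: Linearization.}
Let $G_i=\{q_i>0\}$ be optimal for $\Omega^i$ at $(0,1)$. By \eqref{e:small}, either $q_i$ tends to an affine function or $q_i(0)\to+\infty$. In both cases, compact subsets of $B_1\cap\HH$ eventually lie in $G_i$, and compact subsets of $B_1\setminus\overline\HH$ eventually miss $G_i$. Thus
\[
\ep_i^{-1}(\one_{\Omega^i}-\one_{G_i})\rightharpoonup\mu\qquad\text{in }B_1,
\]
where $|\mu|(B_1)\lesssim1$ and $\mu$ is carried by the null set $\overline\HH\setminus\Omega^\infty$. We show that $\mu$ is smooth near the origin. Put
\[
U_i=\ep_i^{-1}\Gamma*\big(\psi\pi_i\one_{G_i}+(1-\psi)F_i\one_{\Omega^i}\big),\qquad
V_i=\ep_i^{-1}\Gamma*\big(\psi(F_i\one_{\Omega^i}-\pi_i\one_{G_i})\big).
\]
By \eqref{e:flat}, $V_i\to V\coloneqq\Gamma*(\psi\mu)$ as distributions, and $\|V\|_{L^1(B_1)}\lesssim1$.

Lemma \ref{l:tele}, applied to the entries of $\mathbf R$, gives $|\nabla^{k+2}U_i|\lesssim1$ on $G_i\cap B_{1/16}$ for large $i$. The convex set $\HH\cap B_{c_1}$ contains a ball of radius $c_1/4$. Subtract from $U_i$ its Taylor polynomial of degree $k+1$ at the center of this ball. The differences converge locally uniformly in $\HH\cap B_{1/16}$ to a function $U$ with $\|U\|_{C^{k+1,1}}\lesssim1$.

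Since $\nabla^2(U_i+V_i)=\ep_i^{-1}\mathbf R(F_i\one_{\Omega^i})$, it follows from \eqref{e:eq} that
\[
\nabla^{l+2}(U+V)=0\qquad\text{in }\Omega^\infty\cap B_{1/16}.
\]
By the choice of $c_1$, the set $\Omega^\infty\cap B_{c_1}$ lies in a single component of $\Omega^\infty\cap B_{1/16}$. Hence $U+V$ agrees almost everywhere in $\HH\cap B_{c_1}$ with one polynomial of degree at most $l+1$. This polynomial is controlled by the $L^1$ norms of $U$ and $V$. Therefore
\begin{equation}\label{e:V}
\norm V_{C^{k+1,1}(\HH\cap B_{c_1})}\lesssim1.
\end{equation}
In $\HH\cap B_{c_1}$ the measure $\mu=\Delta V$ is thus both singular and a bounded function, so it vanishes there.

If $\partial\HH$ misses $B_{4\theta}$, then $\mu=0$ in $B_{4\theta}$, and we put $G_i'=G_i$. Otherwise, after a rotation, $\HH=\{y_d>b\}$ with $|b|<4\theta$, and $q_i\to y_d-b$. The potential $V_0=\Gamma*(\one_{B_{c_1}}\mu)$ is even with respect to $\partial\HH$, and $V-V_0$ is harmonic in $B_{c_1}$. So $V_0$ satisfies \eqref{e:V} in $\HH\cap B_{c_1/2}$. It follows that, in $B((0,b),c_1/4)$,
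\[
\mu=h(y')\,\mathcal H^{d-1}|_{\partial\HH},\qquad h=2\partial_dV_0(y',b^+),\qquad\norm h_{C^{k,1}}\lesssim1.
\]
Let $P$ be the Taylor polynomial of degree $k$ of $h$ at $y'=0$, and put
\[
G_i'=\{q_i+\ep_iP(y')>0\}.
\]
In $B_1$, the boundaries of $G_i'$ and $G_i$ are graphs whose heights differ by $-\ep_i(P+o(1))$. So $\ep_i^{-1}(\one_{G_i'}-\one_{G_i})\rightharpoonup P\,\mathcal H^{d-1}|_{\partial\HH}$. In both cases we have obtained
\begin{equation}\label{e:mu}
\mu_i'\coloneqq\ep_i^{-1}(\one_{\Omega^i}-\one_{G_i'})\rightharpoonup\mu',\qquad|\mu'|(B_{4\theta})\lesssim\theta^{k+d}\le\theta^{s+d},
\end{equation}
and the measures $\mu_i'$ have bounded mass in $B_1$. Moreover $\ep_i\le\ep_i^{(j-1)/s}$ for $j\le k$, because $k-1<s$. Hence $G_i'$ is a $C\ep_i^{1/s}$-model at every point of $B_1$.

\smallskip\noindent\textit{Step 4: From weak to strong estimates.}
For $y\in B_{2\theta}$, apply \eqref{e:weakstrong} to $G_i'$ and to a model that is optimal for $\Omega^i$ at $(y,\rho)$. The latter differs from $\Omega^i$ by at most $C\rho^{d+s}\kappa_i(y,\rho)^s$ in $B(y,\rho)$. Therefore
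\[
|(\Omega^i\triangle G_i')\cap B(y,\rho/3)|\lesssim\ep_i\norm{\mu_i'}_{B(y,\rho)}+\rho^{d+s}\big(\kappa_i(y,\rho)^s+\ep_i\big).
\]
By the Arzel\`a--Ascoli theorem, $\|\mu_i'\|_{B(y,\rho)}$ converges boundedly to $\|\mu'\|_{B(y,\rho)}$, which is at most $|\mu'|(B(y,\rho))$. Integrate over $y\in B_{2\theta}$, divide by $\rho^d\ep_i$, and use \eqref{e:small}, \eqref{e:mu} and $\rho\le\theta$:
\[
\limsup_i\ep_i^{-1}|(\Omega^i\triangle G_i')\cap B_\theta|\lesssim|\mu'|(B_{3\theta})+\theta^{s+d}+\rho^s\theta^d\lesssim\theta^{s+d}.
\]
Thus $\kappa_i(0,\theta)^s\le C\ep_i$ for large $i$, with $C$ independent of $\theta$, $\rho$ and $C_0$. As $\avg{F_i}_{0,\theta}\to1$, this contradicts \eqref{e:fail} once $C_0>2C$.\qed

\section{Sobolev regularity and rectifiability}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Given $f\in W^{s,p}(\Omega,w)$, extend it with comparable norm, and let $F$ be the majorant of Lemma \ref{l:maj}. If (iv) holds, Proposition \ref{p:upper} gives
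\[
\norm{T_\Omega f}_{W^{s,p}(\Omega,w)}\lesssim(1+\mathsf H)\norm f_{W^{s,p}(\Omega,w)}.
\]
The constant is the same for all rotations of $T$. So (iv) implies (i) and (iii). Clearly (i) implies (ii). If (ii) holds, Proposition \ref{p:lower} gives
\[
\norm{\K^sf}_{L^p(\Omega,w)}\le\norm{\K^sF}_{L^p(\Omega,w)}\lesssim\big(1+\|\mathbf T_\Omega^{(n)}\|\big)\norm f_{W^{s,p}(\Omega,w)},
\]
which is (iv).

Finally, assume (iii). On the unit sphere, $m$ has a nonzero component $P$ in some $\mathcal H_{2n}$ with $n\ge1$. This space is irreducible under $\mathrm O(d)$. Hence the rotations of $P$ span it, and $P=\int\chi(O)\,m\circ O\,\mathrm dO$ on the sphere, with $\chi$ a multiple of a character. Every Riesz transform of order $2n$ is therefore an integral of the operators $T^O$ against a bounded function. So $\|\mathbf T^{(n)}_\Omega\|\lesssim\sup_O\|T^O_\Omega\|$. This proves (ii), and also the norm equivalence.
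\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
Assume $0\in\Omega$, and take $q>1$ with $w\in\A_{p/q}$. Let $F$ be smooth and positive, equal to $1$ on $B_1$ and to $|x|^{-d/q}$ outside $B_2$. Then $F\sim(\M\one_{B_1})^{1/q}\in\A_1$, and $\|F\|_{W^{s,p}(\R^d,w)}\lesssim w(\Omega)^{1/p}$. Apply Propositions \ref{p:upper} and \ref{p:lower} with $f=F$ and $n=1$. The term $w(\Omega)^{1/p}$ is controlled by $\mathbf R_\Omega\one$, whose trace equals $1$ in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rect}]
It suffices to consider $R\le1$. Testing \eqref{e:hardy} on a bump function gives $\int_{\Omega\cap B(x,CR)}\K^{sp}\lesssim R^{d-sp}$, where constants may now depend on $\mathsf H$. After rescaling, we must bound the perimeter in $B_1$, knowing that $\int_{\Omega\cap B_C}\K^{sp}\lesssim1$.

Let $\gamma=1-1/(sp)>0$, and let $\ep>0$ be a small constant. Consider the dyadic cubes $Q$ of side $\ell(Q)=\sigma\le1$ that meet $B_1$. Call $Q$ \emph{bad} if $\sigma=1$, or if $\sigma\kappa(y,\sigma)>\ep\sigma^\gamma$ for some $y\in Q$. In the second case $y\in\Sigma_\sigma$. By \eqref{e:mono}, $\K\gtrsim\ep\sigma^{\gamma-1}$ on a ball of radius $c\sigma$ contained in $\Omega_\sigma\cap B(y,2\sigma)$. These balls have bounded overlap, so
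\begin{equation}\label{e:bad}
\sum_{Q\text{ bad}}\ell(Q)^{d-1}\lesssim_\ep1+\int_{\Omega\cap B_C}\K^{sp}\lesssim1.
\end{equation}

Fix a small dyadic $r$, and let $u_r$ be a mollification of $\one_\Omega$ with a nonnegative kernel supported in $B_{r/8}$. Let $Y$ be a maximal $r$-separated subset of $\{y\in B_1:1/4<u_r(y)<3/4\}$. Assign to each $y\in Y$ the smallest bad cube of side at least $r$ that contains it. We claim that at most $C(\ell(Q)/r)^{d-1}$ points are assigned to any $Q$. In proving this we may assume $\ell(Q)>r$.

Let $y$ be assigned to $Q$, and let $r\le\sigma<\ell(Q)$ be dyadic. In $B(y,\sigma)$, the domain differs from a half-space $H(y,\sigma)$ by at most $Ce_\sigma\sigma^d$, where $e_\sigma=(\ep\sigma^\gamma)^{\min\{s,1\}}$. Note that $\sum_\sigma e_\sigma\lesssim\ep'\coloneqq\ep^{\min\{s,1\}}$. Since $1/4<u_r(y)<3/4$, the boundary of $H(y,r)$ meets $B(y,r/8)$. By induction on $\sigma$,
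\[
\dist(y,\partial H(y,\sigma))\le r/8+C\ep'\sigma,
\]
and the normals of $H(y,\sigma/2)$ and $H(y,\sigma)$ differ by $O(e_\sigma)$.

Now consider the points assigned to $Q$ that lie in one subcube of diameter at most $\ell(Q)/16$. Comparing their half-spaces at scale $\ell(Q)/2$, we see that all their normals, at all these scales, lie within $C\ep'$ of one unit vector $e$. For two such points $y\ne z$, compare $H(y,\sigma)$ and $H(z,\sigma)$ with $4|y-z|\le\sigma<8|y-z|$. This gives
\[
|(y-z)\cdot e|\le r/4+C\ep'|y-z|\le|y-z|/2
\]
if $\ep$ is small. The projections of these points onto $e^\perp$ are thus $r/2$-separated, and the claim follows.

By \eqref{e:bad}, $\#Y\lesssim r^{1-d}$. Let $\Theta$ be a Lipschitz function equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,1]$. Then
\[
\int_{B_1}|\nabla\Theta(u_r)|\lesssim r^{d-1}\#Y\lesssim1,
\]
and $\Theta(u_r)\to\one_\Omega$ in $L^1(B_1)$. Lower semicontinuity gives the perimeter bound.

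If $\Omega$ has exterior corkscrew balls, then $\partial\Omega$ is its measure-theoretic boundary. By Federer's theorem, $\mathcal H^{d-1}|_{\partial\Omega}$ is then the perimeter measure. The lower Ahlfors bound follows from the relative isoperimetric inequality. Finally, an Ahlfors regular boundary with corkscrew balls on both sides is uniformly rectifiable \cite{DJe}.
\end{proof}

\subsection{Examples and scope}

\begin{remark}\label{r:ex}
On a polygon, \eqref{e:hardy} is the classical Hardy inequality at the vertices. So the unweighted bound for $B_\Omega$ holds exactly when $sp<2$.

On the von Koch snowflake, $\K\sim1/\delta$, and $B_\Omega$ is bounded on $W^{s,p}(\Omega)$ exactly when $sp<2-\log_34$. Necessity follows by testing \eqref{e:hardy} on $f=1$. For sufficiency, \eqref{e:poly} gives, for $0<s<1$ and almost every $x$,
\[
|f(x)|\lesssim\avg f_{x,1}+\delta(x)^s\M(D^sf)(x)+\sum_{\delta(x)\le\tau\le1}\tau^s\avg{D^sf}_{x,\tau},
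\]
and Lemma \ref{l:pack} holds with $\eta=(2-\log_34)/p>s$. The same argument applies to snowflakes of dimension arbitrarily close to $1$. Hence Corollary \ref{c:rect} fails for every $sp<1$.
\end{remark}

\begin{remark}
We have treated bounded domains only, and weights only for integer $s$. We do not claim that the rotations in condition (iii) can be dropped for a general even operator.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BdM} L. Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. 126 (1971).
\bibitem{CKS} L. Caffarelli, L. Karp, H. Shahgholian, \emph{Regularity of a free boundary with application to the Pompeiu problem}, Ann. of Math. 151 (2000).
\bibitem{Che} J.-Y. Chemin, \emph{Persistance de structures g\'eom\'etriques dans les fluides incompressibles bidimensionnels}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
\bibitem{Ch92} S.-K. Chua, \emph{Extension theorems on weighted Sobolev spaces}, Indiana Univ. Math. J. 41 (1992).
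\bibitem{Ch93} S.-K. Chua, \emph{Weighted Sobolev inequalities on domains satisfying the chain condition}, Proc. Amer. Math. Soc. 117 (1993).
\bibitem{CMO} V. Cruz, J. Mateu, J. Orobitg, \emph{Beltrami equation with coefficient in Sobolev and Besov spaces}, Canad. J. Math. 65 (2013).
\bibitem{CT} V. Cruz, X. Tolsa, \emph{Smoothness of the Beurling transform in Lipschitz domains}, J. Funct. Anal. 262 (2012).
\bibitem{DJe} G. David, D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990).
\bibitem{DS} G. David, S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$}, Ast\'erisque 193 (1991).
\bibitem{DGW} F. Di Plinio, A. W. Green, B. D. Wick, \emph{Wavelet resolution and Sobolev regularity of Calder\'on--Zygmund operators on domains}, arXiv:2304.13909.
\bibitem{DGW2} F. Di Plinio, A. W. Green, B. D. Wick, \emph{Quantitative Sobolev regularity of quasiregular maps}, arXiv:2310.14089.
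\bibitem{Do} J. R. Dorronsoro, \emph{Mean oscillation and Besov spaces}, Canad. Math. Bull. 28 (1985).
\bibitem{HV} R. Hurri-Syrj\"anen, A. V. V\"ah\"akangas, \emph{On fractional Poincar\'e inequalities}, J. Anal. Math. 120 (2013).
\bibitem{J81} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981).
\bibitem{J90} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990).
\bibitem{MOV} J. Mateu, J. Orobitg, J. Verdera, \emph{Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl. 91 (2009).
\bibitem{MMV} P. Mattila, M. Melnikov, J. Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. 144 (1996).
\bibitem{MS} V. Maz'ya, T. Shaposhnikova, \emph{Theory of Sobolev multipliers}, Springer, 2009.
\bibitem{Mi} N. Miller, \emph{Weighted Sobolev spaces and pseudodifferential operators with smooth symbols}, Trans. Amer. Math. Soc. 269 (1982).
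\bibitem{NTV} F. Nazarov, X. Tolsa, A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014).
\bibitem{PZ} Y. Pan, Y. Zhang, \emph{Weighted Sobolev estimates of the truncated Beurling operator}, arXiv:2210.02613.
\bibitem{Pr17} M. Prats, \emph{Sobolev regularity of the Beurling transform on planar domains}, Publ. Mat. 61 (2017).
\bibitem{Pr19} M. Prats, \emph{Measuring Triebel--Lizorkin fractional smoothness on domains in terms of first-order differences}, J. Lond. Math. Soc. 100 (2019).
\bibitem{PS} M. Prats, E. Saksman, \emph{A $T(1)$ theorem for fractional Sobolev spaces on domains}, J. Geom. Anal. 27 (2017).
\bibitem{PT} M. Prats, X. Tolsa, \emph{A $T(P)$ theorem for Sobolev spaces on domains}, J. Funct. Anal. 268 (2015).
\bibitem{To} X. Tolsa, \emph{Regularity of $C^1$ and Lipschitz domains in terms of the Beurling transform}, J. Math. Pures Appl. 100 (2013).
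\end{thebibliography}

\end{document}
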